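\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem*{Main}{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{example}[Theorem]{Example}
\newtheorem{remark}[Theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\NF}{NF}
\DeclareMathOperator{\BB}{BB}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}

\begin{document}

\title{Retracts, String Rewriting and Bestvina--Brady Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

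\begin{abstract}
We show that a retract of a group with a finite complete rewriting system need not have such a system, over any generating set. More precisely, a Bestvina--Brady group is a retract of a group with a finite complete rewriting system if and only if its flag complex is contractible, while a noetherian matching on the Cayley complex shows that some of these groups have no such system themselves.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This article is about the closure properties of the class of groups that admit a finite complete rewriting system.

Such a system solves the word problem of a group by reducing every word to a unique normal form. It also has homological consequences. By work of D.~Anick, C.~Squier and Y.~Kobayashi (\cite{Anick}, \cite{Squier}, \cite{Kobayashi}), the group is of type $\mathrm{FP}_\infty$, and K.~Brown explained this by a noetherian matching on the bar complex (\cite{Brown}). The existence of a finite complete system depends on the generating set, so to prove that a group has none, one has to treat all finite generating sets at once.

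The class is known to be closed under several constructions that enlarge a group, for instance under extensions (\cite{GrovesSmith}) and under graph products (\cite{HMGraph}). Much less is known about the passage to smaller groups. S.~Pride and J.~Wang showed that if $G$ has a finite complete rewriting system and $H$ has index $n$ in $G$, then the free product $H*F_{n-1}$ has one (\cite{PrideWang}). F.~Otto asked whether the property passes to free factors, and R.~Gray and M.~Linton recently raised the special case of $G*\Z$ again (\cite{GrayLinton}, Question 5.3).

Free factors and direct factors are examples of retracts. Both finite presentability and type $\mathrm{FP}_\infty$ pass to retracts, and so does solvability of the word problem. This leads to the question whether finite complete rewriting systems pass to retracts of groups, which would settle the factor problems for groups at one stroke. To our knowledge, this question has been open. Our main result is a negative answer (see Corollary \ref{MainCorollary}):

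\begin{Main}
There is a group $\Gamma$ with a finite complete rewriting system which has a retract $G$ with no finite complete rewriting system.
\end{Main}

The group $G$ is one of the kernels $\BB_L$ that M.~Bestvina and N.~Brady associated with finite flag complexes $L$ in \cite{BestvinaBrady}. We determine exactly which of these groups occur as such retracts (this is Theorem \ref{RetractTheorem}):

\begin{Main}
Let $L$ be a finite non-empty flag complex. Then $\BB_L$ is a retract of a group with a finite complete rewriting system if and only if $L$ is contractible.
\end{Main}

The proof first treats complexes that can be built one vertex at a time in a strong sense, namely the non-evasive ones. Adding a vertex changes $\BB_L$ by an HNN extension. To write down a rewriting system for an HNN extension, one needs a system for the base group which is adapted to the associated subgroup, and the induction does not provide one. We get around this by multiplying the base group with an auxiliary group and embedding the associated subgroup diagonally. This makes an adapted system available, at the price of obtaining $\BB_L$ only as a retract. A theorem of K.~Adiprasito and B.~Benedetti (\cite{AB}) then lets us pass from non-evasive to arbitrary contractible complexes.

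To deduce the main result, we need an obstruction that is not inherited by retracts. S.~Hermiller and J.~Meier showed that groups with finite complete rewriting systems are tame combable (\cite{HMTame}). M.~Mihalik and S.~Tschantz characterized tame combability by the finite generation of the fundamental groups of complements of finite subcomplexes in the Cayley complex (\cite{MihalikTschantz}). We reprove the consequence of these results that we need, and we derive the following criterion from it (see Theorem \ref{Obstruction}):

\begin{Main}
Let $x$ be a vertex of a finite flag complex $L$ such that its link $\lk(x)$ and its complement $L\sm x$ are non-empty and connected. If the map $\pi_1(\lk(x))\to\pi_1(L\sm x)$ is not surjective, then $\BB_L$ has no finite complete rewriting system.
\end{Main}

The criterion applies to a contractible $2$-complex obtained from the trefoil group by killing a meridian. Our results do not decide the problems for free factors, direct factors or subgroups of finite index.

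The article is organized as follows. Section \ref{SecRewriting} fixes the terminology for rewriting systems, and Section \ref{SecMatching} describes the matching that such a system induces on the Cayley complex. Section \ref{SecBB} recalls the Bestvina--Brady groups, and Section \ref{SecObstruction} contains the criterion above and the example. In Section \ref{SecMainLemma}, we construct the rewriting systems for the induction step. In Section \ref{SecNonEvasive}, we show that every contractible flag complex is a retract of a non-evasive one. Section \ref{SecRetracts} puts these pieces together.

\section{Rewriting Systems: Basics}
\label{SecRewriting}

We begin with the standard notions. For a set $S$, we write $S^*$ for the free monoid on $S$.

\begin{Definition}
A \textbf{rewriting system} $(S,\R)$ consists of an alphabet $S$ and a set $\R$ of rules $\ell\to r$ with $\ell,r\in S^*$. It is \textbf{finite} if $S$ and $\R$ are finite.
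\begin{enumerate}
\item A \textbf{rewriting step} replaces a word $u\ell v$ by $urv$, where $\ell\to r$ is a rule. A word to which no step applies is \textbf{irreducible}.
\item The system is \textbf{noetherian} if there is no infinite sequence of rewriting steps.
\item The system is a \textbf{complete rewriting system for a group} $G$ if it is noetherian and there is a monoid homomorphism $S^*\to G$, written $w\mapsto\overline{w}$, such that $\overline{\ell}=\overline{r}$ for every rule and every $g\in G$ is the image of exactly one irreducible word. This word is denoted by $\NF(g)$.
\end{enumerate}
\end{Definition}

The last condition is equivalent to the usual one, namely that the system is noetherian and confluent and presents $G$ as a monoid. In a noetherian system, no left side is empty. In particular, $\NF(1)$ is the empty word.

The following observation will be used several times.

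\begin{Lemma}\label{Deletion}
Let $(S,\R)$ be noetherian. Then there is no infinite sequence of words in which each word arises from its predecessor by a rewriting step or by deleting the last letter. The same holds with the first letter in place of the last.
\end{Lemma}

\begin{proof}
If we omit the deletions from such a sequence, its rewriting steps can still be carried out, now on words with an additional suffix. So the sequence contains only finitely many rewriting steps. After the last one, the length decreases at each step. The second statement is symmetric.
\end{proof}

\section{Matching on the Cayley Complex}
\label{SecMatching}

In this section, $(S,\R)$ is a finite complete rewriting system for a group $G$.

\begin{Definition}
The \textbf{Cayley complex} $Z$ of the system has vertex set $G$. For $g\in G$ and $s\in S$, it has an edge $(g,s)$ from $g$ to $g\overline{s}$. For $g\in G$ and each rule $\ell\to r$, it has a $2$-cell bounded by the two paths that start at $g$ and spell $\ell$ and $r$.
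\end{Definition}

The group $G$ acts freely on the cells of $Z$, with finitely many orbits. The next proposition is essentially contained in \cite{HMTame} and \cite{MihalikTschantz}. We give a direct proof, which uses the part of Brown's matching (\cite{Brown}) between edges and $2$-cells.

\begin{Prop}\label{Tame}
Let $Z_0\subset Z$ be a subcomplex which contains all but finitely many cells of $Z$. Then $\pi_1(Z_0,g_0)$ is finitely generated for every vertex $g_0$ of $Z_0$.
\end{Prop}

\begin{proof}
Define the \emph{label} of the edge $(g,s)$ to be the word $\NF(g)s$. Write $w\succ w'$ if $w'$ arises from $w$ by a non-empty sequence of rewriting steps and deletions of the last letter. By Lemma \ref{Deletion}, this is a well-founded strict order.

Call an edge a \emph{tree edge} if its label is irreducible. No tree edge ends at $1$. Every other vertex is the end of exactly one tree edge, and this edge starts at a vertex with a shorter normal form. So the tree edges form a spanning tree.

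Now let $(g,s)$ be any other edge. Since $\NF(g)$ is irreducible, we can choose a rule $\ell\to r$ and a word $u$ with $\NF(g)s=u\ell$. We match $(g,s)$ with the $2$-cell of this rule at the vertex $\overline{u}$. The edge is the last one on the $\ell$-side of its partner, so different edges have different partners.

All other edges in the boundary of the partner have smaller labels. Indeed, the labels of the earlier edges on the $\ell$-side are proper prefixes of $u\ell$. An edge on the $r$-side has the label $\NF(\overline{ur'})s'$, where $r's'$ is a prefix of $r$. We obtain this word from $u\ell$ by rewriting to $ur$, deleting letters until $ur's'$ is left, and then rewriting $ur'$ to its normal form.

Let $Y\subset Z_0$ be the graph consisting of the vertices of $Z_0$, the tree edges in $Z_0$, and those other edges of $Z_0$ whose partner is not in $Z_0$. It is a forest together with finitely many further edges, so $\pi_1(Y,g_0)$ is finitely generated. An edge of $Z_0$ outside $Y$ can be pushed across its partner to a path in $Z_0$ whose edges have smaller labels. By induction on the label, every edge of $Z_0$ is homotopic in $Z_0$, relative to its endpoints, to a path in $Y$. Hence $\pi_1(Y,g_0)\to\pi_1(Z_0,g_0)$ is surjective.
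\end{proof}

\section{Bestvina--Brady Groups: Basics}
\label{SecBB}

All flag complexes are assumed to be finite. We identify a simplex with its non-empty set of vertices. For a vertex $v$ of a flag complex $L$, we write $L\sm v$ for the full subcomplex on the other vertices. The link $\lk(v)$ is the full subcomplex on the neighbours of $v$. Both are flag complexes again.

\begin{Definition}
Let $L$ be a non-empty flag complex with vertex set $V$. The \textbf{right-angled Artin group} of $L$ is
\[
A_L=\gen{V\mid st=ts \text{ for all edges } \{s,t\} \text{ of } L}.
\]
The \textbf{Bestvina--Brady group} $\BB_L$ is the kernel of the homomorphism $h\colon A_L\to\Z$ which sends every vertex to $1$.
\end{Definition}

If $N$ is a full subcomplex of $L$, then killing the vertices outside $N$ defines a left inverse of $A_N\to A_L$. So we may regard $A_N$ as a subgroup of $A_L$.

\begin{Theorem}[\cite{BestvinaBrady}]\label{BBTheorem}
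The group $\BB_L$ is finitely presented if and only if $L$ is simply connected. It is of type $\mathrm{FP}_\infty$ if and only if $L$ is acyclic.
\end{Theorem}

We will also need the standard description of shortest words in $A_L$ (cf.\ \cite{Servatius}, \cite{HMGraph}). A word in $V^{\pm1}$ is called \textbf{reduced} if it has no subword $s^{\eps}us^{-\eps}$ with $s\in V$, $\eps=\pm1$ and all generators occurring in $u$ adjacent to $s$. The reduced words are exactly the words of minimal length for the elements they represent. Two reduced words for the same element differ by a sequence of swaps of consecutive letters whose generators are adjacent in $L$. We write $|g|$ for the word length and $d$ for the word metric. All relators have even length, so multiplication by a letter changes the length by exactly $1$.

\begin{Definition}
Let $w\in A_L$ be given by a reduced word. The \textbf{initial set} $I(w)$ consists of those $s\in V$ which occur in the word and are adjacent to all generators preceding their first occurrence.
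\end{Definition}

\begin{remark}\label{Initial}
The set $I(w)$ is unchanged by swaps, so it depends only on $w$. Its elements are pairwise adjacent, so it is a simplex of $L$ if $w\neq1$. For a letter $a\in V^{\pm1}$, we have $I(w)\subset I(wa)$ if $|wa|>|w|$. Consequently, $I(wa)\subset I(w)$ if $|wa|<|w|$.
\end{remark}

\section{Bestvina--Brady Groups without Finite Complete Systems}
\label{SecObstruction}

Throughout this section, we fix a vertex $x$ of a flag complex $L$ and put $N=\lk(x)$ and $K=L\sm x$. We assume that $N$ and $K$ are non-empty and connected, and we choose a vertex $s_0$ of $N$. The idea is that the complement of the line $\gen{x}$ in the Cayley complex of $A_L$ has a large fundamental group, although only a bounded piece of this line comes close to $\BB_L$.

Let $X$ be the universal cover of the presentation complex of $A_L$. Its vertex set is $A_L$, and its $2$-cells are squares. Let $X_0\subset X$ be the subcomplex of all cells with no vertex in $\gen{x}$. Let $M$ be the simplicial complex obtained from copies $K_k$ of $K$, one for each $k\in\Z$, by identifying all their subcomplexes $N$.

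Every $g\in A_L$ has a unique decomposition
\[
g=x^kw\quad\text{with } k\in\Z \text{ and } x\notin I(w).
\]
For existence, split off initial letters $x^{\pm1}$ as long as possible. For uniqueness, note that if $w$ is a reduced word with $x\notin I(w)$ and $j\neq0$, then $x^jw$ is reduced, so that $x\in I(x^jw)$. If $g\notin\gen{x}$, then $I(w)$ is a simplex of $K$. We denote its copy in $K_k$ by $J(g)$.

\begin{Lemma}\label{Carrier}
For each cell of $X_0$, the simplices $J(g)$ of its vertices $g$ are contained in a common simplex of $M$.
\end{Lemma}

\begin{proof}
We treat a square. The argument for an edge is obtained by omitting the letter $b$ below. There are two cases.

\emph{Case 1: The exponent $k$ is the same at all vertices.} Choose a vertex $x^kw$ with $|w|$ minimal, and write the other vertices as $x^kwa$, $x^kwb$ and $x^kwab$, where $a$ and $b$ are letters with adjacent generators. Represent $w$ by a reduced word. By minimality, the words $wa$ and $wb$ are reduced. Hence so are $wab$ and $wba$. By Remark \ref{Initial}, all four initial sets are contained in $I(wab)$.

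\emph{Case 2: The exponent is not constant.} Then there are vertices $g=x^kw$ and $ga$ of the square, with $a$ a letter, such that $x\notin I(w)$ and $x\in I(wa)$. By Remark \ref{Initial}, a reduced word for $w$ stays reduced when we append $a$. The first occurrence of $x$ in this word cannot lie in $w$, since $x\notin I(w)$. So $a=x^{\pm1}$ and $w\in A_N$. The other letter $b$ of the square belongs to a neighbour of $x$, so $wb\in A_N$ as well. Thus every vertex of the square has the form $x^jw$ or $x^jwb$. One of the simplices $I(w)$, $I(wb)$ contains the other, and both lie in $N$, which is common to all copies of $K$.
\end{proof}

Choose a vertex $\varphi(g)\in J(g)$ for every vertex $g$ of $X_0$. By Lemma \ref{Carrier}, this choice extends, one skeleton at a time, to a continuous map
\[
\varphi\colon X_0\to M
\]
which sends each cell into the simplex spanned by the images of its vertices.

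\begin{Theorem}\label{Obstruction}
If $\pi_1(N,s_0)\to\pi_1(K,s_0)$ is not surjective, then $\BB_L$ has no finite complete rewriting system.
\end{Theorem}

\begin{proof}
Suppose that $G=\BB_L$ has such a system, and let $Z$ be its Cayley complex. Since $X$ is simply connected, the inclusion $G\subset A_L$ extends to a $G$-equivariant cellular map $f\colon Z\to X$.

For each ordered pair $(s,t)$ of adjacent vertices of $L$, the element $st^{-1}$ lies in $G$. Choose an edge path $\gamma_{s,t}$ in $Z$ from $1$ to $st^{-1}$. Choose also a homotopy in $X$, relative to the endpoints, from $f\circ\gamma_{s,t}$ to the edge path with vertices $1$, $s$, $st^{-1}$. Let $D$ be an integer so large that the subcomplex of $X$ spanned by the elements of length at most $D$ contains all these homotopies, as well as the $f$-image of one closed cell from each $G$-orbit.

Let $Z_0\subset Z$ be the union of the closed cells that $f$ maps into $X_0$. If $g\in G$ satisfies $d(g,x^k)\leq D$, then $|k|=|h(g^{-1}x^k)|\leq D$, and so $|g|\leq2D$. Thus only finitely many elements of $G$ are within distance $D$ of $\gen{x}$, and $Z_0$ contains all but finitely many cells of $Z$.

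Put $m=D+2$ and $g_0=x^ms_0^{-m}$. Then $\varphi(g_0)=s_0$. By Proposition \ref{Tame}, the group
\[
\Pi=(\varphi\circ f)_*\,\pi_1(Z_0,g_0)\subset\pi_1(M,s_0)
\]
is finitely generated.

\medskip
\textbf{Claim.} For every $n\geq m$, the group $\Pi$ contains the image of $\pi_1(K_n,s_0)$.
\medskip

Let $s_0,s_1,\ldots,s_p=s_0$ be an edge loop in $K$. We build a closed sequence of elements of $G$, starting at $g_0$, in three stages.
\begin{enumerate}
\item Multiply repeatedly by $xs_0^{-1}$ to get from $x^ms_0^{-m}$ to $x^ns_0^{-n}$.
\item For $i=0,\ldots,p-1$ in turn, multiply $n$ times by $s_is_{i+1}^{-1}$ to get from $x^ns_i^{-n}$ to $x^ns_{i+1}^{-n}$.
\item Multiply repeatedly by $s_0x^{-1}$ to return to $x^ms_0^{-m}$.
\end{enumerate}
All multiplications are on the right. Each element of the sequence has the form $x^jw$ with $w\in A_K$ and $|w|\geq m$. The homomorphism that kills $x$ does not increase lengths, so such an element has distance at least $m>D$ from $\gen{x}$.

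Join consecutive elements $g$ and $gst^{-1}$ by the translate $g\gamma_{s,t}$. By the choice of $D$, this gives a loop in $Z_0$. Its image under $f$ is homotopic in $X_0$, relative to $g_0$, to the loop $\lambda$ made of the edge paths $g$, $gs$, $gst^{-1}$.

In the first and the third stage, the vertices of $\lambda$ have the form $x^js_0^{-c}$ with $c\geq1$. So $\varphi$ is constant with value $s_0$ on these parts. In the $i$-th part of the second stage, the vertices have the form $x^ns_i^{-c}s_{i+1}^{-c'}$ with $c,c'\geq0$ and $c+c'\geq n-1\geq1$. So $\varphi$ maps this part to a path from $s_i$ to $s_{i+1}$ inside the edge $\{s_i,s_{i+1}\}$ of $K_n$. Therefore $\varphi\circ\lambda$ is homotopic to the copy of the given loop in $K_n$. This proves the claim.

\medskip
A finite set of generators of $\Pi$ is represented by loops in a finite subcomplex of $M$. Choose $n\geq m$ such that these loops lie in the union of the $K_k$ with $k\neq n$. Consider the map from $M$ to the double $K\cup_NK$ which sends $K_n$ to the first copy of $K$ and all other $K_k$ to the second. By van Kampen's theorem, the fundamental group of the double is the amalgam $\pi*_C\pi$, where $\pi=\pi_1(K,s_0)$ and $C$ is the image of $\pi_1(N,s_0)$. The image of $\Pi$ lies in the second factor by the choice of $n$, and it contains the first factor by the claim. The two factors intersect in $C$. So $C=\pi$, contrary to the assumption.
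\end{proof}

\begin{example}\label{Trefoil}
Take the presentation complex of the trefoil group
\[
\gen{a,b\mid aba=bab}
\]
and triangulate it so that the circle $a$ is a subcomplex. After a barycentric subdivision, we obtain a flag complex $K$ in which this circle is a full subcomplex $N$. Let $L$ be the union of $K$ with the cone on $N$ from a new vertex $x$. Since $N$ is full, $L$ is a flag complex.

Adding the relation $a=1$ turns $aba=bab$ into $b=b^2$, so $L$ is simply connected. It is $2$-dimensional and has Euler characteristic $1$, so it is contractible. On the other hand, $\pi_1(N)$ is cyclic, while $\pi_1(K)$ maps onto the symmetric group on three letters by $a\mapsto(1\,2)$ and $b\mapsto(2\,3)$. By Theorem \ref{Obstruction}, the group $\BB_L$ has no finite complete rewriting system.
\end{example}

\section{Main Lemma for Completeness}
\label{SecMainLemma}

We now turn to the construction of rewriting systems. It is convenient to keep the homomorphism $h$ as part of the data.

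\begin{Definition}
A \textbf{graded group} is a group $E$ with a surjective homomorphism $h\colon E\to\Z$. A homomorphism of graded groups is \textbf{graded} if it commutes with $h$. We call $E$ \textbf{good} if the kernel of $h$ has a finite complete rewriting system.
\end{Definition}

\begin{Lemma}\label{MainLemma}
Let $E_1$ and $B$ be good graded groups, and let $\theta\colon B\to E_1$ be a graded homomorphism. Define $\delta\colon B\to E_1\times B$ by $\delta(b)=(\theta(b),b)$, and put
\[
E=\gen{E_1\times B,\ v\mid v\,\delta(b)=\delta(b)\,v \text{ for all } b\in B}.
\]
Grade $E$ by $h(g,b)=h(g)$ and $h(v)=1$. Then $E$ is good.
\end{Lemma}

\begin{proof}
Denote the kernels of the gradings of $E$, $E_1$ and $B$ by $\Gamma$, $\Gamma_1$ and $H$. Choose $u\in B$ with $h(u)=1$. We first describe normal forms in $\Gamma$, then write down the rules, and finally prove noetherianity.

\medskip
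\emph{Step 1: Normal forms.} The map $\delta$ is injective, and $E$ is the amalgam
\[
E=(E_1\times B)*_{\delta(B)}\bigl(\delta(B)\times\gen{v}\bigr).
\]
Since $h$ maps $\delta(B)$ onto $\Z$, we have $E=\Gamma\cdot\delta(B)$. So $\Gamma$ acts on the Bass--Serre tree with a single edge as fundamental domain, and it is the amalgam of its intersections with the two factors (\cite{Serre}, Section I.4). These intersections are $\Gamma_1\times B$ and $\delta(H)\rtimes\gen{t}$, where $t=\delta(u)v^{-1}$, and they are amalgamated along $\delta(H)$. Hence $\Gamma$ is the HNN extension
\[
\Gamma=\gen{\Gamma_1\times B,\ t\mid t^{-1}\delta(\eta)t=\delta(u^{-1}\eta u)\text{ for all }\eta\in H}.
\]

Identify $\Gamma_1$ with $\Gamma_1\times1$ and put $e=(1,u)$. For $k\in\Z$, $\gamma\in\Gamma_1$ and $\eta\in H$, we have
\[
e^k\,\gamma\,\delta(\eta)=\bigl(\gamma\,\theta(\eta),\,u^k\eta\bigr).
\]
As $\theta(H)\subset\Gamma_1$, every element of $\Gamma_1\times B$ has exactly one expression of this form. So the elements $e^k\gamma$ represent the left cosets of $\delta(H)$. By the normal form theorem for HNN extensions (\cite{LyndonSchupp}, Section IV.2), every element of $\Gamma$ can be written uniquely as
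\begin{equation}\label{NormalForm}
e^{k_0}\gamma_0\;t^{\eps_1}\;e^{k_1}\gamma_1\;\cdots\;t^{\eps_n}\;e^{k_n}\gamma_n\;\delta(\eta)
\end{equation}
with $n\geq0$, $\eps_i=\pm1$, $k_i\in\Z$, $\gamma_i\in\Gamma_1$ and $\eta\in H$, where $e^{k_i}\gamma_i\neq1$ whenever $0<i<n$ and $\eps_i=-\eps_{i+1}$.

\medskip
\emph{Step 2: The rules.} Let $(S_1,\R_1)$ and $(S_H,\R_H)$ be finite complete rewriting systems for $\Gamma_1$ and for $\delta(H)\cong H$. Our alphabet is the disjoint union
\[
S=S_1\sqcup S_H\sqcup\{e,e^{-1},t,t^{-1}\}.
\]
For $c\in S_1$, $y\in S_H$ and $\eps=\pm1$, we take the following rules.
\begin{enumerate}
\item[(R1)] All rules of $\R_1$ and $\R_H$.
\item[(R2)] $y\,c\to w\,y$, where $w\in S_1^*$ represents $ycy^{-1}$.
\item[(R3)] $c\,e^{\eps}\to e^{\eps}\,c$.
\item[(R4)] $y\,e^{\eps}\to e^{\eps}\,w$, where $w\in S_1^*S_H^*$ represents $e^{-\eps}ye^{\eps}$.
\item[(R5)] $y\,t^{\eps}\to t^{\eps}\,w$, where $w\in S_H^*$ represents $t^{-\eps}yt^{\eps}$.
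\item[(R6)] $e^{\eps}e^{-\eps}\to1$ and $t^{\eps}t^{-\eps}\to1$.
\end{enumerate}
In (R2), (R4) and (R5), we choose one word $w$ for each left side. Such words exist because $\Gamma_1$ is normal in $\Gamma_1\times B$, the element $e$ normalizes $\Gamma_1\times H=\Gamma_1\cdot\delta(H)$, and $t$ normalizes $\delta(H)$. There are finitely many rules, and they all hold in $\Gamma$.

In an irreducible word, a letter from $S_H$ can only be followed by letters from $S_H$, by (R2), (R4) and (R5). So these letters form a suffix. Cut the remaining prefix at the letters $t^{\pm1}$. By (R3) and (R6), each piece is a power of $e$ or of $e^{-1}$ followed by a word in $S_1$. Taking (R1) and (R6) into account, we see that the irreducible words are exactly the expressions \eqref{NormalForm} in which all $\gamma_i$ and $\delta(\eta)$ are written in normal form. Thus each element of $\Gamma$ has exactly one irreducible representative.

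\medskip
\emph{Step 3: Noetherianity.} We first consider the rules (R1) and (R2) on the alphabet $S_1\sqcup S_H$. Write a word as
\[
w_0\,y_1\,w_1\cdots y_n\,w_n\qquad(w_i\in S_1^*,\ y_i\in S_H).
\]
A rule from $\R_H$ performs a rewriting step on $y_1\cdots y_n$, and the other rules leave this word unchanged. So a sequence of steps uses $\R_H$ only finitely often. A rule from $\R_1$ rewrites one of the $w_i$. A rule (R2) deletes the first letter of some $w_i$ and changes, apart from that, only $w_{i-1}$. In both cases, the tuple $(w_n,\ldots,w_0)$ decreases lexicographically, where $S_1^*$ is ordered by rewriting and deletion of the first letter. By Lemma \ref{Deletion}, the rules (R1) and (R2) form a noetherian system.

Now consider all rules. Write a word as
\[
z_0\,a_1\,z_1\cdots a_n\,z_n\qquad\bigl(z_i\in(S_1\sqcup S_H)^*,\ a_i\in\{e^{\pm1},t^{\pm1}\}\bigr).
\]
The rules (R6) lower $n$ and the others preserve it, so (R6) is used only finitely often. The rules (R1) and (R2) rewrite one of the $z_i$. The rules (R3), (R4) and (R5) delete the last letter of some $z_i$ and change, apart from that, only $z_{i+1}$. In both cases, the tuple $(z_0,\ldots,z_n)$ decreases lexicographically, where $(S_1\sqcup S_H)^*$ is ordered by (R1), (R2) and deletion of the last letter. By the previous paragraph and Lemma \ref{Deletion}, this order is well-founded. So the whole system is noetherian, and it is a finite complete rewriting system for $\Gamma$.
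\end{proof}

\begin{remark}
Rules which push the letters of a subgroup to one end of the word are the usual way to obtain rewriting systems for extensions and HNN extensions, cf.\ \cite{GrovesSmith}. The point of the lemma is that the systems for $\Gamma_1$ and $H$ need not be related in any way. The additional factor $B$ provides the coset representatives $e^k\gamma$, regardless of how $\theta(H)$ lies in $\Gamma_1$.
\end{remark}

\section{Non-Evasive Complexes}
\label{SecNonEvasive}

The following notion goes back to J.~Kahn, M.~Saks and D.~Sturtevant.

\begin{Definition}[\cite{KSS}]
The \textbf{non-evasive} flag complexes are defined recursively. A single vertex is non-evasive. A larger complex $L$ is non-evasive if it has a vertex $v$ such that both $\lk(v)$ and $L\sm v$ are non-evasive.
\end{Definition}

Every cone is non-evasive, by induction on the number of vertices: the link and the complement of a vertex other than the apex are smaller cones.

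We will also use finite polytopal complexes whose cells are products of simplices. Cells are always non-empty. An \textbf{elementary collapse} removes two cells $\tau\subset\sigma$ such that $\sigma$ is the only cell properly containing $\tau$. A complex is \textbf{collapsible} if elementary collapses reduce it to a vertex. The \textbf{barycentric subdivision} $\sd Q$ of a complex $Q$ is the flag complex whose vertices are the cells of $Q$, two of them being adjacent if one contains the other.

\begin{Theorem}[Adiprasito, Benedetti \cite{AB}]\label{ABTheorem}
Let $L$ be a finite contractible simplicial complex. Then there is an integer $q\geq0$ such that $L\times[0,1]^q$, with its product cell structure, is collapsible.
\end{Theorem}

For simplicial complexes, the next lemma is due to V.~Welker (\cite{Welker}). We include the proof in the form in which we need it.

\begin{Lemma}\label{Subdivision}
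Let $Q$ be a collapsible complex whose cells are products of simplices. Then $\sd Q$ is non-evasive.
\end{Lemma}

\begin{proof}
Let $\sigma$ be a product of simplices of positive dimension and $\tau$ a facet of $\sigma$. Denote by $\Lambda(\sigma,\tau)$ the complex of all faces of $\sigma$ other than $\sigma$ and $\tau$. We first show, by induction on the dimension, that $\Lambda(\sigma,\tau)$ and $\sigma$ are collapsible. Write $\sigma=\Delta\times\sigma'$ and $\tau=\Delta'\times\sigma'$, where $\Delta$ is a simplex and $\Delta'$ is its facet opposite to a vertex $p$. Remove the pairs
\[
F\times F'\ \subset\ (F\cup\{p\})\times F'\qquad(F\subset\Delta',\ F'\subset\sigma')
\]
in order of decreasing dimension. Each removal is an elementary collapse, since all other cells properly containing $F\times F'$ belong to pairs of larger dimension. The first pair is $(\tau,\sigma)$. What remains at the end is $\{p\}\times\sigma'$, which is a vertex or is collapsible by induction.

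We now prove the lemma by induction on the number of cells of $Q$. It is clear if $Q$ is a vertex. Otherwise, let $(\tau,\sigma)$ be the first pair in a collapse of $Q$ to a vertex. The link of $\tau$ in $\sd Q$ is a cone with apex $\sigma$. In $\sd Q\sm\tau$, the link of $\sigma$ is $\sd\Lambda(\sigma,\tau)$, and the complement of $\sigma$ is $\sd(Q\sm\{\tau,\sigma\})$. Both are non-evasive by induction. So $\sd Q\sm\tau$ is non-evasive, and hence so is $\sd Q$.
\end{proof}

\begin{Prop}\label{NonEvasiveEnvelope}
Let $L$ be a contractible flag complex. Then $L$ is a full subcomplex of a non-evasive flag complex $L'$ which admits a simplicial retraction onto $L$.
\end{Prop}

\begin{proof}
By Theorem \ref{ABTheorem} and Lemma \ref{Subdivision}, the complex $P=\sd(L\times[0,1]^q)$ is non-evasive for some $q$. Its vertices are the cells $\sigma\times F$, where $\sigma$ is a simplex of $L$ and $F$ is a face of the cube. We abbreviate $\sigma\times\{0\}$ by $[\sigma]$.

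Let $V$ be the vertex set of $L$. Take the disjoint union of the $1$-skeleta of $L$ and $P$, and add an edge between $v\in V$ and $[\sigma]$ whenever $v\in\sigma$. Let $L'$ be the flag complex of this graph.

Choose a vertex $p(\sigma)$ in each simplex $\sigma$ of $L$. Map each $v\in V$ to itself and each $\sigma\times F$ to $p(\sigma)$. The two ends of any edge of $L'$ are mapped into a common simplex of $L$. Since $L$ is a flag complex, this defines a simplicial retraction $L'\to L$.

It remains to show that $L'$ is non-evasive. Let $\rho$ be a simplex of $L$, and let $U\subset V\sm\rho$ be a set of vertices each of which is adjacent to all vertices of $\rho$. Denote by $C(\rho,U)$ the full subcomplex of $L'$ on
\[
U\cup\{[\sigma]\mid\sigma\supset\rho\}.
\]
We show by induction on $|U|$ that all these complexes are non-evasive. If $U$ is empty, then $C(\rho,U)$ is a cone with apex $[\rho]$. Otherwise, choose $v\in U$, and let $U_v$ be the set of neighbours of $v$ in $U$. The set $\rho\cup\{v\}$ is a simplex because $L$ is a flag complex. The link of $v$ in $C(\rho,U)$ is $C(\rho\cup\{v\},U_v)$, and its complement is $C(\rho,U\sm\{v\})$. Both are non-evasive by induction.

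Finally, for any $U\subset V$, let $L'_U$ be the full subcomplex of $L'$ on $U$ and the vertices of $P$. Then $L'_{\varnothing}=P$ is non-evasive. For $v\in U$, the link of $v$ in $L'_U$ is $C(\{v\},U_v)$, and its complement is $L'_{U\sm\{v\}}$. By induction on $|U|$, all $L'_U$ are non-evasive, including $L'=L'_V$.
\end{proof}

\section{Bestvina--Brady Groups as Retracts}
\label{SecRetracts}

We regard each $A_L$ as a graded group by means of $h$. A graded group $A$ is a \textbf{graded retract} of $E$ if there are graded homomorphisms $i\colon A\to E$ and $r\colon E\to A$ with $ri=\id$. In this case, the kernel of the grading of $A$ is a retract of that of $E$.

\begin{Prop}\label{Induction}
If $L$ is a non-evasive flag complex, then $A_L$ is a graded retract of a good group.
\end{Prop}

\begin{proof}
We argue by induction on the number of vertices. If $L$ is a vertex, then $A_L=\Z$ is good.

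Otherwise, choose a vertex $v$ such that $K=L\sm v$ and $N=\lk(v)$ are non-evasive. By induction, there are good groups $E_1$ and $B$ and graded homomorphisms
\[
A_K\xrightarrow{\ i_K\ }E_1\xrightarrow{\ r_K\ }A_K,\qquad
A_N\xrightarrow{\ i_N\ }B\xrightarrow{\ r_N\ }A_N
\]
whose composites are the identity maps. Using $A_N\subset A_K$, put $\theta=i_Kr_N\colon B\to E_1$. This map is graded, so Lemma \ref{MainLemma} provides a good group $E$. We will use that
\[
A_L=\gen{A_K,\ v\mid vg=gv\text{ for all }g\in A_N}.
\]

Let $\kappa\colon A_K\to A_N$ be the retraction which kills the vertices outside $N$. Define $i\colon A_L\to E$ by
\[
i(g)=\bigl(i_K(g),\,i_N\kappa(g)\bigr)\quad\text{for }g\in A_K,\qquad i(v)=v.
\]
For $g\in A_N$, we have $\kappa(g)=g$ and $\theta(i_N(g))=i_K(g)$. So $i(g)=\delta(i_N(g))$ commutes with $v$, and $i$ is well defined. Although $\kappa$ need not be graded, $i$ is graded, because the grading of $E$ ignores the factor $B$.

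Define $r\colon E\to A_L$ by
\[
r(g,b)=r_K(g)\quad\text{for }(g,b)\in E_1\times B,\qquad r(v)=v.
\]
For $b\in B$, the element $r(\delta(b))=r_Ki_Kr_N(b)=r_N(b)$ lies in $A_N$ and so commutes with $v$. Thus $r$ is well defined. It is graded, and $ri=\id$.
\end{proof}

\begin{Theorem}\label{RetractTheorem}
Let $L$ be a finite non-empty flag complex. Then $\BB_L$ is a retract of a group with a finite complete rewriting system if and only if $L$ is contractible.
\end{Theorem}

\begin{proof}
Let $L$ be contractible, and take $L'$ as in Proposition \ref{NonEvasiveEnvelope}. A simplicial map sends adjacent vertices to equal or adjacent vertices, so it induces a graded homomorphism of right-angled Artin groups. Hence $A_L$ is a graded retract of $A_{L'}$. By Proposition \ref{Induction}, the latter is a graded retract of a good group $E$. So $\BB_L$ is a retract of the kernel of the grading of $E$, which has a finite complete rewriting system.

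Conversely, a group with a finite complete rewriting system is finitely presented and of type $\mathrm{FP}_\infty$ (\cite{Anick}, \cite{Kobayashi}, \cite{Brown}). Both properties pass to retracts (cf.\ \cite{Alonso}). If $\BB_L$ is such a retract, then $L$ is simply connected and acyclic by Theorem \ref{BBTheorem}, and hence contractible.
\end{proof}

\begin{Cor}\label{MainCorollary}
There is a group $\Gamma$ with a finite complete rewriting system which has a retract $G$ with no finite complete rewriting system.
\end{Cor}

\begin{proof}
Let $L$ be the complex of Example \ref{Trefoil} and put $G=\BB_L$. We saw there that $G$ has no finite complete rewriting system and that $L$ is contractible. Theorem \ref{RetractTheorem} provides $\Gamma$.
\end{proof}

\begin{remark}
The group $G$ has every property that holds for all groups with finite complete rewriting systems and passes to retracts. So no list of such properties can characterize the groups with finite complete rewriting systems. This restricts the possible answers to the characterization problem stated in \cite{Kfoury}, Open Problem 23.
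\end{remark}

\end{document}
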